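\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
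\newcommand{\op}{\mathrm{op}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\udim}{\underline{\dim}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\coker}{coker}

\title[Splitting categories and Brauer groups]{Splitting categories without separability \\ and the Brauer group of $\uRep(\Sp_t(\bF_q))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden attached a universal splitting category to each separable S-algebra in a symmetric tensor category. We remove the separability hypothesis, and determine exactly which Azumaya algebras in a pre-Tannakian category split in a pre-Tannakian extension. We also extend Snowden's description of the interpolated oscillator category from generic $t$ to all $t \ne 0$, and show that in characteristic~0 the Brauer group of $\uRep(\Sp_t(\bF_q))$, for $q$ odd, is the Witt group of $\bF_q$. In positive characteristic prime to $q$ it is an explicit quotient of the Witt group.
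\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Kriz \cite{Kriz} found a pre-Tannakian category that interpolates the oscillator representations of the finite symplectic groups. Snowden \cite{Snowden} accounted for it with two theorems. The first adjoins to a tensor category, in a universal way, an object that splits a given separable algebra of a suitable kind. The second says that for generic $t$ this operation produces Kriz's category from $\uRep(\Sp_t(\bF))$.

We prove the first theorem without separability and the second without genericity. We also show that the oscillator representations account for the entire Brauer group of $\uRep(\Sp_t(\bF))$.

\subsection{Splitting categories}

An \emph{S-algebra} is an algebra $A$ in a tensor category $\fC$ with two extra pieces of data, modeled on the trace of $\uEnd(X)$ and the symmetry of $X \otimes X$. A \emph{splitting category} for $A$ is a tensor functor $\Phi \colon \fC \to \fD$ with an isomorphism of S-algebras $\Phi(A) \cong \uEnd(X)$. By \cite[Theorem~1.1]{Snowden}, there is a universal one if $A$ is separable. For inseparable $A$, the discussion in \cite[\S 5.4]{Snowden} gives universality only among targets where Morita theory is valid, and leaves open whether the abelian form of the construction is rigid. Our first theorem settles both points.

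\begin{theorem} \label{main1}
Every S-algebra in a Karoubian tensor category $\fC$ has a universal splitting category. If $\fC$ is pre-Tannakian, then it also has a pre-Tannakian splitting category that is universal for exact functors. Both are $\bZ$-graded with degree~0 piece $\fC$.
\end{theorem}

The two categories coincide for separable algebras, but not in general (Example~\ref{ex:differ}).

Over an algebraically closed field, an Azumaya algebra $A$ in a pre-Tannakian category has an S-structure exactly when Snowden's invariant $\eta(A) \in \Pic(\fC)[2]$ is trivial. If the splitting functor is not required to be full, only the sign of $\eta(A)$ is an obstruction.

\begin{corollary} \label{maincor}
Let $A \ne 0$ be an Azumaya algebra in a pre-Tannakian category over an algebraically closed field. Some exact tensor functor to a pre-Tannakian category splits $A$ if and only if $\eta(A)$ has sign $+1$. In characteristic~2 this is always the case.
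\end{corollary}

\subsection{The oscillator category} \label{ss:intro-osc}

Let $\bF$ be a field of odd order $q$ and characteristic $p$. Let $\fC$ be the ultraproduct model of $\uRep(\Sp_t(\bF))$, over a field $k$ of any characteristic $\ell \ne p$ (\S \ref{ss:setup}). Each quadratic space $U$ over $\bF$ gives an oscillator object $W_U$ of the ultraproduct, with $\uEnd(W_U) \in \fC$. Let $\fO \supset \fC$ be the category these objects generate. Snowden's twisted group algebra is $A=\uEnd(W)$, where $W=W_U$ for a certain one-dimensional $U$.

The Witt group $\Witt(\bF)$ is $\bZ/4$ if $q \equiv 3 \pmod 4$, and $(\bZ/2)^2$ otherwise. The even-dimensional classes form a subgroup $I$ of order two. Put
\[
N = \begin{cases}
\Witt(\bF) & \text{if $\ell=2$,} \\
I & \text{if $\ell$ is an odd prime dividing $q^j+1$ for some $j \ge 1$,} \\
0 & \text{otherwise (for instance, if $\ell=0$).}
\end{cases}
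\]

\begin{theorem} \label{main2}
The following hold, with no condition on the parameter $t \ne 0$.
\begin{enumerate}
\item The category $\fO$ is faithfully graded by $\Witt(\bF)/N$, with degree~0 piece $\fC$.
\item The map $U \mapsto \uEnd(W_U)$ induces an isomorphism $\Witt(\bF)/N \cong \Br(\fC)$, and $\Br(\fO)$ is trivial.
\item Let $m$ be the order of $A$ in $\Br(\fC)$. The subcategory of $\fO$ generated by $W$ is the universal $m$-splitting category of $A$, and its $\bZ$-graded version is the universal splitting category.
\end{enumerate}
\end{theorem}

For $\ell=0$ and $t$ transcendental, (a) is due to Deligne (see \cite[\S 6.5]{Snowden}), and Snowden deduced (c) and the existence of a subgroup of order four in $\Br(\fC)$ \cite[\S\S 6.5--6.6]{Snowden}. He expected these results to persist at non-singular $t$, and possibly at all $t \ne 0$. Theorem~\ref{main2} confirms the stronger expectation and shows that this subgroup is everything. It also identifies the characteristics in which Deligne's theorem fails. We do not treat $q$ even, $\ell=p$, or $t=0$.

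\subsection{Related work}

Snowden's construction starts from categories of modules. Ours first turns $A$ into a wheeled PROP \cite{MMS} internal to $\fC$. Passing from such a structure to a category with duals is a familiar idea; compare \cite{JSV} and Kriz's T-algebras \cite{Kriz}. Etingof \cite{Etingof} has recently obtained Brauer classes from Weyl algebras of symplectic objects. His symplectic Witt group is different from the Witt group used here.

Theorem~\ref{main2} rests on two propositions about finite groups, which we prove directly in every characteristic $\ell \ne p$. Proposition~\ref{prop:small} iterates an argument of Landazuri and Seitz \cite{LS}; see also \cite{GMST}. For complex representations much finer results are known \cite{GH, GLT, Kriz2}. Proposition~\ref{prop:trivial} uses a finite form of Kudla's calculation of Jacquet modules \cite{Kudla}, together with an operator of the kind used in \cite{DVV}. Its condition on $\ell$ reflects the distinction between linear and unitary primes \cite{FS}, and its case $\ell=2$ is classical.

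\subsection{Outline}

After recalling background in \S \ref{s:tencat}, we construct the universal splitting category in \S \ref{s:split}. The abelian version and Corollary~\ref{maincor} are treated in \S \ref{s:abelian}. The results on finite groups are in \S \ref{s:finite}, and Theorem~\ref{main2} is proved in \S \ref{s:ultra}.

\subsection{Notation}

\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$\bone$, $\tau$] the unit object and the symmetry
\item[$\Gamma$] the functor $\Hom(\bone,-)$
\item[$\udim$] categorical dimension
\item[$X^n$] $X^{\otimes n}$ if $n \ge 0$, and $(X^*)^{\otimes (-n)}$ if $n<0$
\item[$\bH$] the hyperbolic plane over $\bF$
\end{description}

\section{Tensor categories} \label{s:tencat}

\subsection{General definitions}

We use the terminology of \cite{Snowden}. A \emph{tensor category} over a field $k$ is an additive $k$-linear symmetric monoidal category with $\End(\bone)=k$, and tensor functors are $k$-linear and symmetric monoidal. \emph{Pre-Tannakian} means rigid and abelian, with finite-dimensional $\Hom$ spaces and objects of finite length. The \emph{sign} of an invertible object $L$ is the scalar by which $\tau$ acts on $L \otimes L$. Formulas involving elements abbreviate identities between morphisms.

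In a rigid abelian tensor category, $\otimes$ is exact and $\bone$ is simple, and exact tensor functors between such categories are faithful \cite[\S 1]{DM}. Hence for $Z \ne 0$ co-evaluation is injective, evaluation is surjective, and $-\otimes Z$ is faithful. We need the following standard criterion.

\begin{lemma} \label{lem:rigid}
In an abelian tensor category with exact tensor product, the cokernel $P$ of a map $f \colon P_1 \to P_0$ of rigid objects is rigid.
\end{lemma}

\begin{proof}
Put $P'=\ker(f^*)$. Evaluation for $P_0$ induces a pairing $P' \otimes P \to \bone$. For all $Z$ and $Z'$, this pairing induces the bijection
\[
\Hom(Z, Z' \otimes P') = \ker\big(\Hom(Z \otimes P_0, Z') \to \Hom(Z \otimes P_1, Z')\big) = \Hom(Z \otimes P, Z').
\]
It is therefore a duality.
\end{proof}

\subsection{Algebras}

An \emph{S-algebra} is an algebra $A$ with $\pi \in \Gamma(A \otimes A)$ and $\epsilon \colon A \to \bone$ such that
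\begin{equation} \label{eq:S}
\pi (a \otimes a') \pi = a' \otimes a, \qquad (\id \otimes \epsilon)((a \otimes a')\pi) = aa'.
\end{equation}
The algebra $\uEnd(X)=X \otimes X^*$ is one, with $\pi$ the symmetry of $X \otimes X$ and $\epsilon$ the trace. In any S-algebra, $\pi^2=1$, $\tau(\pi)=\pi$, and $\pi$ satisfies the braid relation \cite[\S 3.1]{Snowden}. Thus for each finite set $I$ there is a homomorphism
\[
\pi \colon \Aut(I) \to \Gamma(A^{\otimes I})^{\times}
\]
taking a transposition $(i\;i')$ to $\pi_{ii'}$, the element $\pi$ placed in factors $i$ and $i'$. Applying $\tau$ in \eqref{eq:S} gives
\begin{equation} \label{eq:S2}
(\epsilon \otimes \id)((a \otimes a')\pi) = a'a.
\end{equation}

An algebra $A$ in a rigid abelian tensor category $\fC$ is \emph{Azumaya} if $A \otimes A^{\op} \to \uEnd(A)$ is an isomorphism, and \emph{split} if $A \cong \uEnd(X)$ for some $X$. The \emph{Brauer group} $\Br(\fC)$ consists of the non-zero Azumaya algebras, with $A$ and $A'$ identified when $A \otimes \uEnd(P) \cong A' \otimes \uEnd(P')$ for some non-zero $P,P' \in \fC$.

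\section{Splitting categories} \label{s:split}

\subsection{Statement of results}

Let $A$ be an S-algebra in a Karoubian tensor category $\fC$. A \emph{splitting} of $A$ in a Karoubian tensor category $\fT$ is a triple $(\Psi,Y,j)$, where $\Psi \colon \fC \to \fT$ is a tensor functor, $Y$ is rigid, and $j \colon \Psi(A) \to \uEnd(Y)$ is an isomorphism of S-algebras. An isomorphism of splittings consists of a tensor isomorphism $\Psi \cong \Psi'$ and an isomorphism $Y \cong Y'$ that together carry $j$ to $j'$.

A splitting $(\Phi,X,\iota)$ in $\fD$ is \emph{universal} if, for every $\fT$,
\begin{equation} \label{eq:univ}
\Theta \mapsto (\Theta \Phi, \Theta(X), \Theta(\iota))
\end{equation}
is an equivalence from the groupoid of tensor functors $\fD \to \fT$ to that of splittings in $\fT$. This implies universality in the sense of \cite[Definition~4.2]{Snowden}.

\begin{theorem} \label{thm:split}
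There is a universal splitting category $(\fD,\Phi,X,\iota)$ for $A$. It has these properties:
\begin{enumerate}
\item $\fD$ is $\bZ$-graded, $X \in \fD_1$, and $\Phi$ is an equivalence onto $\fD_0$.
\item Each object of $\fD_n$ is a summand of $\Phi(M) \otimes X^n$ for some $M \in \fC$.
\end{enumerate}
Conversely, a splitting category satisfying (a) and (b) is universal.
\end{theorem}

\subsection{Mixed tensors}

We first construct, inside $\fC$, the objects that will become $X^{\otimes I} \otimes (X^*)^{\otimes J}$. For finite sets $I$ and $J$ of equal size, let $T(I,J)$ be an object equipped with an isomorphism
\[
A^{\otimes I} \to T(I,J), \qquad a \mapsto [a,b]
\]
for each bijection $b \colon J \to I$, subject to
\[
[a \pi(\sigma), b] = [a, \sigma b] \qquad (\sigma \in \Aut(I)).
\]
The bijections form an $\Aut(I)$-torsor, so this object exists and is unique up to unique isomorphism. If $|I| \ne |J|$, put $T(I,J)=0$. There are four operations.
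\begin{itemize}
\item \emph{Relabeling.} Bijections $\alpha \colon I \to I'$ and $\beta \colon J \to J'$ act by $[a,b] \mapsto [\alpha_* a, \alpha b \beta^{-1}]$.
\item \emph{Product.} The formula $[a,b] \cdot [a',b']=[a \otimes a', b \sqcup b']$ defines a map
\[
T(I,J) \otimes T(I',J') \to T(I \sqcup I', J \sqcup J').
\]
It is an isomorphism if $|I|=|J|$.
\item \emph{Units.} We put $u_{ij}=[1, j \mapsto i] \in \Gamma(T(\{i\},\{j\}))$.
\item \emph{Contraction.} For $i \in I$ and $j \in J$, define $c_{ij} \colon T(I,J) \to T(I \setminus i, J \setminus j)$ by choosing $b$ with $b(j)=i$ and setting $c_{ij}[a,b]=[\epsilon_i(a), b|_{J \setminus j}]$. Here $\epsilon_i$ applies $\epsilon$ to factor $i$.
\end{itemize}
Two choices of $b$ in the last definition differ by a permutation $\sigma$ fixing $i$. Since $\epsilon_i(a \pi(\sigma))=\epsilon_i(a) \pi(\sigma|_{I \setminus i})$, contraction is well defined.

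If $A=\uEnd(Y)$ and $|I|=|J|$, then $[a,b] \mapsto a \circ b_*$ is an isomorphism
\begin{equation} \label{eq:model}
T(I,J) \cong \uHom(Y^{\otimes J}, Y^{\otimes I}) = Y^{\otimes I} \otimes (Y^*)^{\otimes J}.
\end{equation}
It turns the four operations into permutation of factors, tensor product, co-evaluation, and evaluation. The next lemma shows that their usual relations hold for every $A$.

\begin{lemma} \label{lem:prop}
We have the following.
\begin{enumerate}
\item The operations commute with relabeling. The product is associative and commutative, with unit $T(\varnothing,\varnothing)=\bone$.
\item Contractions at disjoint pairs commute. If $i$ and $j$ are labels of $z$, then $c_{ij}(z \cdot z')=c_{ij}(z) \cdot z'$.
\item Let $z \in T(I,J)$, $i \in I$, and $j \in J$, and let $i'$ and $j'$ be new labels. Then $c_{i'j}(z \cdot u_{i'j'})$ is $z$ with $j$ renamed $j'$, and $c_{ij'}(z \cdot u_{i'j'})$ is $z$ with $i$ renamed $i'$.
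\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), choose a bijection that matches every pair to be contracted. Both sides then apply $\epsilon$ to the same factors.

For (c), write $z=[a,b]$ and extend $b$ by $j' \mapsto i'$. For each $h \in I$ we have
\[
z \cdot u_{i'j'} = [(a \otimes 1) \pi_{hi'},\ (h\;i') b].
\]
Take $h=b(j)$. The bijection $(h\;i')b$ sends $j$ to $i'$ and $j'$ to $h$, and $\epsilon_{i'}((a \otimes 1)\pi_{hi'})=a$ by \eqref{eq:S}. This gives the first identity. Now take $h=i$. The bijection sends $j'$ to $i$ and $b^{-1}(i)$ to $i'$. By \eqref{eq:S2}, $\epsilon_i((a \otimes 1) \pi_{ii'})$ is $a$ with factor $i$ renamed $i'$. This gives the second.
\end{proof}

\subsection{The category $\fD$}

As in \cite{Snowden}, a \emph{biset} is a finite set with a decomposition $x=x_+ \sqcup x_-$. Its degree is $|x_+|-|x_-|$. For bisets $x$ and $y$, put
\[
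H(x,y)=T(y_+ \sqcup x_-,\ y_- \sqcup x_+).
\]
This vanishes unless the degrees agree. Define composition $H(y,z) \otimes H(x,y) \to H(x,z)$ by taking the product and then contracting the two occurrences of each element of $y$. The product also gives maps $H(x,y) \otimes H(x',y') \to H(x \sqcup x', y \sqcup y')$. For an isomorphism $\sigma \colon x \to y$ of bisets, let $\sigma_* \in \Gamma(H(x,y))$ be the product of the units joining $s$ to $\sigma(s)$, for $s \in x$.

By Lemma~\ref{lem:prop}(a,b), composition is associative and satisfies the interchange law with the product. By Lemma~\ref{lem:prop}(c), composing with $\sigma_*$ on either side is relabeling. Therefore bisets form a symmetric monoidal category enriched in $\fC$, whose identities and constraints are of the form $\sigma_*$.

Let $\fD^{\flat}$ have as objects the pairs $(M,x)$, with $M \in \fC$ and $x$ a biset, and put
\[
\Hom((M,x),(M',y)) = \Hom_{\fC}(M, M' \otimes H(x,y)).
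\]
The composite of $f \colon (M,x) \to (M',y)$ and $g \colon (M',y) \to (M'',z)$ is $(g \otimes \id) f$ followed by composition in $H$. The tensor product is $(M,x) \otimes (M',y)=(M \otimes M', x \sqcup y)$. On morphisms it uses the symmetry of $\fC$ and the product in $H$, and its constraints are those of $\fC$ tensored with those of bisets. By the previous paragraph, $\fD^{\flat}$ is a $k$-linear symmetric monoidal category.

Let $\fD$ be its additive Karoubi envelope, graded by degree of bisets. The functor $\Phi(M)=(M,\varnothing)$ is fully faithful, so $\End_{\fD}(\bone)=k$.

\subsection{The splitting structure}

Let $X=(\bone,+)$ and $X^*=(\bone,-)$, where $\pm$ are the one-point bisets. The unit $u$ defines maps $\bone \to X \otimes X^*$ and $X^* \otimes X \to \bone$. They form a duality by Lemma~\ref{lem:prop}(c).

For $x$ of degree~0, write $T(x)=T(x_+,x_-)=H(\varnothing,x)$. The identity of $T(x)$ represents a morphism
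\[
\iota_x \colon \Phi(T(x)) \to (\bone,x).
\]
On maps out of $(M,w)$, composition with $\iota_x$ is induced by the product $T(x) \otimes H(w,\varnothing) \to H(w,x)$, which is an isomorphism. So $\iota_x$ is an isomorphism by Yoneda's lemma. By construction and Lemma~\ref{lem:prop}(c), the maps $\iota_x$ turn the four operations into permutation of factors, tensor product, co-evaluation, and evaluation.

In particular, we obtain an isomorphism $\iota \colon \Phi(A) \to X \otimes X^*$ that takes $1$ to the identity and $\epsilon$ to the trace. In $T(\{1,2\},\{1,2\})$ we have
\[
[\pi,\id]=u_{12} \cdot u_{21}, \qquad c_{21}[a \otimes a', \id]=c_{21}[(a \otimes a')\pi, (1\;2)] = [aa', 2 \mapsto 1].
\]
Thus $\iota$ takes $\pi$ to the symmetry and multiplication to composition, and is an isomorphism of S-algebras.

If $x$ has degree $n$, then $(M,x) \cong \Phi(M \otimes A^{\otimes r}) \otimes X^n$ with $r=\min(|x_+|,|x_-|)$. This proves Theorem~\ref{thm:split}(b). Part (a) follows because $\fC$ is Karoubian.

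\subsection{Universality}

Let $(\Psi,Y,j)$ be a splitting in $\fT$, and put $Y^x=Y^{\otimes x_+} \otimes (Y^*)^{\otimes x_-}$. When $x$ and $y$ have the same degree, $j$ and \eqref{eq:model} give
\begin{equation} \label{eq:hom}
\Psi(H(x,y)) \cong \uHom(Y^x,Y^y).
\end{equation}
We obtain maps $j_{x,y} \colon \Psi(H(x,y)) \otimes Y^x \to Y^y$, taken to be zero if the degrees differ. They are compatible with composition, products, and the $\sigma_*$, because \eqref{eq:model} respects the four operations. Hence
\begin{equation} \label{eq:theta}
\Theta(M,x)=\Psi(M) \otimes Y^x, \qquad \Theta(f)=(\id \otimes j_{x,y}) \circ (\Psi(f) \otimes \id)
\end{equation}
defines a tensor functor on $\fD^{\flat}$, and so on $\fD$. This construction is functorial in the splitting, and applying \eqref{eq:univ} to $\Theta$ returns $(\Psi,Y,j)$.

For the splitting $(\Phi,X,\iota)$ itself, the map $\iota_{x,y} \colon (H(x,y),x) \to (\bone,y)$ is represented by the identity of $H(x,y)$, by Lemma~\ref{lem:prop}(c). Thus every morphism of $\fD^{\flat}$ satisfies
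\[
f=(\id \otimes \iota_{x,y}) \circ (\Phi(f) \otimes \id).
\]
Applying any tensor functor $\Theta' \colon \fD \to \fT$ to this identity shows that the isomorphisms $\Theta'(M,x) \cong \Theta'\Phi(M) \otimes \Theta'(X)^x$ are natural. They identify $\Theta'$, monoidally and naturally in $\Theta'$, with the functor \eqref{eq:theta} built from its splitting. So \eqref{eq:univ} is an equivalence.

Finally, suppose $(\fT,\Psi,Y,j)$ satisfies (a) and (b). By \eqref{eq:hom} and (a), $\Theta$ induces bijections
\[
\Hom_{\fC}(M, M' \otimes H(x,y)) \cong \Hom_{\fT}(\Psi(M) \otimes Y^x, \Psi(M') \otimes Y^y);
\]
both sides vanish if the degrees differ. Thus $\Theta$ is fully faithful. It is essentially surjective by (b). This proves Theorem~\ref{thm:split}. \qed

\section{Splitting categories: the abelian case} \label{s:abelian}

\subsection{Statement of results}

Suppose now that $\fC$ is rigid and abelian, and identify it with $\fD_0$. The next theorem completes the proof of Theorem~\ref{main1}.

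\begin{theorem} \label{thm:abelian}
The category $\fD$ is a full tensor subcategory of a $\bZ$-graded rigid abelian tensor category $\fE$ with $\fE_0=\fC$, such that:
\begin{enumerate}
\item If $\fC$ is pre-Tannakian, then so is $\fE$.
\item For every rigid abelian $\fT$, \eqref{eq:univ} is an equivalence between exact tensor functors $\fE \to \fT$ and splittings $(\Psi,Y,j)$ with $\Psi$ exact.
\end{enumerate}
\end{theorem}

If $A=0$ we take $\fE=\fD=\fC$, so assume $A \ne 0$.

\subsection{Extending functors}

Let $B_n=\uEnd(X^n)$. This algebra in $\fC$ is a tensor power of $A$ or of $A^{\op}$. Let $\fE_n$ be the abelian category of right $B_n$-modules in $\fC$, and put $\fE=\bigoplus_n \fE_n$. The forgetful functor $\omega \colon \fE_n \to \fC$ is exact and faithful.

The functor $\fD_n \to \fE_n$, $Z \mapsto Z \otimes X^{-n}$, takes $M \otimes X^n$ to the free module $M \otimes B_n$. It is fully faithful, by Theorem~\ref{thm:split}(b) and the identifications
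\[
\Hom_{\fD}(M \otimes X^n, Z) = \Hom_{\fC}(M, Z \otimes X^{-n}) = \Hom_{B_n}(M \otimes B_n, Z \otimes X^{-n}).
\]
We use it to regard $\fD$ as a subcategory of $\fE$.

Let $\fA$ be a $k$-linear abelian category. Call a multilinear functor $F \colon \fD^r \to \fA$ \emph{admissible} if $F(M_1 \otimes X^{n_1}, \ldots, M_r \otimes X^{n_r})$ is right exact in each $M_i \in \fC$, for all $n_1, \ldots, n_r$. The following is a form of the Eilenberg--Watts theorem.

\begin{lemma} \label{lem:extend}
Restriction is an equivalence from the category of multilinear functors $\fE^r \to \fA$ that are right exact in each variable to the category of admissible functors.
\end{lemma}

\begin{proof}
Let $r=1$. Each $P \in \fE_n$ has the functorial bar presentation
\[
\omega(P) \otimes B_n \otimes B_n \xrightarrow{\ d_P\ } \omega(P) \otimes B_n \to P \to 0
\]
by free modules. For admissible $F$, put $\bar{F}(P)=\coker F(d_P)$. This is a cokernel of a map of right exact functors, and so is right exact. For free $P$, inserting the unit of $B_n$ splits the presentation by module maps. Hence the natural map $\bar{F}(P) \to F(P)$ is an isomorphism for free $P$, and so for all $P \in \fD_n$. Conversely, a right exact functor on $\fE$ has admissible restriction, and is recovered from it by the same formula. For general $r$, extend one variable at a time.
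\end{proof}

\subsection{Proof of Theorem~\ref{thm:abelian}}

For $Z \in \fD_n$ the functor $\fC \to \fE_n$, $M \mapsto M \otimes Z$, is exact, since $\omega(M \otimes Z)=M \otimes \omega(Z)$. So $\otimes \colon \fD^2 \to \fE$ is admissible. By Lemma~\ref{lem:extend} with $r \le 4$, it extends to a right exact product on $\fE$, and its constraints extend uniquely and remain coherent. Thus $\fE$ is a tensor category. The lemma also shows that $\omega \cong - \otimes X^{-n}$ on $\fE_n$, since these right exact functors agree on $\fD_n$.

Given $m$ and $n$, we have $X^{-m} \otimes X^{-n} \cong X^{-m-n} \otimes A^{\otimes r}$ for some $r \ge 0$. This gives a natural isomorphism
\[
\omega(P) \otimes \omega(P') \cong \omega(P \otimes P') \otimes A^{\otimes r} \qquad (P \in \fE_m,\ P' \in \fE_n).
\]
The left side is exact in each variable. The functor $\omega(-) \otimes A^{\otimes r}$ is exact and faithful, so it reflects exactness. Hence the tensor product of $\fE$ is exact. Every object is a cokernel of a map between objects of $\fD$, which are rigid, so $\fE$ is rigid by Lemma~\ref{lem:rigid}. Part (a) follows because $\omega$ is exact and faithful.

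For (b), a tensor functor $\Theta \colon \fD \to \fT$ is admissible exactly when $\Theta \Phi$ is right exact. Lemma~\ref{lem:extend} extends such functors uniquely to $\fE$, together with their tensor structures and tensor isomorphisms. A right exact tensor functor between rigid abelian categories is exact, as it commutes with duality. So (b) follows from Theorem~\ref{thm:split}. \qed

\begin{example} \label{ex:differ}
Let $k$ have characteristic $\ell>0$, let $\fC$ be the category of finite-dimensional representations of $\bZ/\ell$, and let $A=\uEnd(P)$ with $P$ the regular representation. By the last statement of Theorem~\ref{thm:split}, $\fD$ is the category of graded representations that are projective in each non-zero degree. It is not abelian. The category $\fE$ consists of all graded representations.
\end{example}

\subsection{Azumaya algebras}

Let $k$ be algebraically closed and $\fC$ pre-Tannakian. The next lemma is a case of de-equivariantization. We give a proof because characteristic~2 needs an argument.

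\begin{lemma} \label{lem:deeq}
Let $L \in \fC$ be invertible of sign $+1$, with $L \otimes L \cong \bone$. There is an exact tensor functor from $\fC$ to a pre-Tannakian category that takes $L$ to $\bone$.
\end{lemma}

\begin{proof}
We may assume $L \not\cong \bone$. Permutations act trivially on powers of $L$, so $R=\bone \oplus L$ is a commutative associative algebra, with $\Gamma(R)=k$. The functor $R \otimes -$ to $R$-modules is exact and takes $L$ to the unit. The category of $R$-modules is $\Hom$-finite, its objects have finite length, and free modules are rigid. By Lemma~\ref{lem:rigid}, it suffices to show that $\otimes_R$ is exact.

For modules $M$ and $M'$, let $\sigma$ be the involution of $M \otimes M' \cong (L \otimes M) \otimes (L \otimes M')$ given by the two actions of $L$. Put $d=\sigma-1$, so that $M \otimes_R M'=\coker(d)$. If $2 \ne 0$ in $k$, this is a functorial summand of $M \otimes M'$, and we are done. In characteristic~2 we have $d^2=0$. It is enough to show that $h=\ker(d)/\operatorname{im}(d)$ vanishes, for then $\coker(d) \cong \ker(d)$ is also left exact.

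Let $\cO \in \Ind(\fC)$ be the coordinate algebra of the fundamental group of $\fC$. It is commutative, and there are $\cO$-linear automorphisms $g_Z$ of $Z \otimes \cO$, natural and monoidal in $Z$, with $g_Z=\id$ only when $Z$ is a sum of copies of $\bone$ \cite[8.13, 8.17]{Deligne}. Thus $g_L$ is multiplication by some $\zeta=1+x \in \Gamma(\cO)$ with $x \ne 0$ and $x^2=0$. Naturality for the action $L \otimes M \to M$ shows that $g_M$ conjugates $\sigma$ to $\zeta \sigma$ on $M \otimes M' \otimes \cO$, and so conjugates $d$ to $\zeta(d+x)$. Since $\otimes$ is exact, the K\"unneth formula gives an isomorphism of $\cO$-modules
\[
h \otimes \cO \cong h \otimes (\ker(x)/x\cO).
\]
The right side is killed by $x$. Hence $h \otimes x\cO=0$, and $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
We use the following facts from \cite[\S\S 3.3--3.4]{Snowden}. Twisting the right action on the bimodule $A \otimes A$ by $\tau$ gives $L \otimes A \otimes A$ for an invertible object $L$, unique up to isomorphism, and $\eta(A)$ is the class of $L$. One has $L \otimes L \cong \bone$. If $A$ is split then $\eta(A)=1$, and if $\eta(A)=1$ then $A$ has an S-structure.

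By this description, exact tensor functors preserve $\eta$. They also preserve signs, so the condition is necessary. If the sign is $+1$, Lemma~\ref{lem:deeq} reduces us to the case $\eta(A)=1$, and Theorem~\ref{thm:abelian} applies.
\end{proof}

\section{Finite symplectic groups} \label{s:finite}

\subsection{Oscillator representations}

Let $K$ be an algebraically closed field of characteristic $\ell \ne p$, let $\psi \colon \bF \to K^{\times}$ be a non-trivial character, and let $\chi \colon \bF^{\times} \to K^{\times}$ be the quadratic residue symbol. Let $E_n$ have symplectic basis $e_1, \ldots, e_n, f_1, \ldots, f_n$, and put $G_n=\Sp(E_n)$ and $V_n=K[E_n]$. We embed $G_1 \times G_{n-1}$ in $G_n$ with $G_1$ acting on $\langle e_1, f_1 \rangle$. The group $G_n$ is generated by the elements
\[
\mathbf{n}(S)=\begin{pmatrix} 1 & S \\ 0 & 1 \end{pmatrix} \quad (S={}^tS), \qquad
\mathbf{m}(g)=\begin{pmatrix} g & 0 \\ 0 & {}^tg^{-1} \end{pmatrix},
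\]
and the elements $w_i$ acting by $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ on $\langle e_i, f_i \rangle$.

A \emph{quadratic space} is a finite-dimensional $\bF$-vector space $U$ with a non-degenerate symmetric bilinear form $b$. The oscillator representation $W_{U,n}$ is the space of functions $U^n \to K$, with
\begin{align*}
(\mathbf{n}(S)f)(x) &= \psi\big(\tfrac{1}{2} \textstyle\sum_{i,j} S_{ij} b(x_i,x_j)\big) f(x), \\
(\mathbf{m}(g)f)(x) &= \chi(\det g)^{\dim U} f(xg), \\
(w_i f)(x) &= c_U \textstyle\sum_{y \in U} \psi(b(x_i,y)) f(x_1, \ldots, x_{i-1}, y, x_{i+1}, \ldots, x_n),
\end{align*}
where $c_U=|U|^{-1} \sum_{y \in U} \psi(\tfrac{1}{2} b(y,y))$. These formulas and the following facts are standard over the complex numbers \cite{Gerardin}. They hold over $\bZ[1/p, e^{2\pi i/p}]$, and hence over $K$.
\begin{enumerate}[label=(W\arabic*)]
\item We have $W_{U \perp U',n} = W_{U,n} \otimes W_{U',n}$ and $W_{U,n}^* \cong W_{-U,n}$. The restriction of $W_{U,n}$ to $G_1 \times G_{n-1}$ is $W_{U,1} \boxtimes W_{U,n-1}$.
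\item (Stone--von Neumann.) For any non-trivial character $\psi'$, the space $V_n$ with product $[v][v']=\psi'(\langle v,v' \rangle)[v+v']$ is isomorphic as a $G_n$-algebra to $\End(W_{U,n})$, for some one-dimensional $U$. In particular, $W_{\bH,n} \cong V_n$.
\item The constant $c_U$ is multiplicative in $U$. It is $q^{-1}$ for $\bH$ and $-q^{-1}$ for the anisotropic plane. Thus $c_U=-q^{-j}$ if $U$ is non-hyperbolic of dimension $2j$.
\end{enumerate}

Let $Q$ be the unipotent radical of the stabilizer of the line $\bF e_1$. It is a $p$-group normalized by $G_{n-1}$, and is equivariantly isomorphic to the Heisenberg group $E_{n-1} \times \bF$. The central subgroup $\bF$ consists of the transvections along $e_1$.

\subsection{Small modules}

\begin{proposition} \label{prop:small}
Let $0 \le r \le n$, and let $M \ne 0$ be a $G_n$-module with
\[
\dim M < q^{(n-1)+(n-2)+\cdots+(n-r)}.
\]
Then there is a quadratic space $U$ of dimension $s<r$ and a non-zero map $W_{U,n} \otimes V_n^{\otimes 2s} \to M$ of $G_n$-modules.
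\end{proposition}

\begin{proof}
We first show, by induction on $r$, that $M$ contains $W_{U,n-s}$ as a $G_{n-s}$-module for some such $U$. The case $r=0$ is vacuous, and if $G_n$ acts trivially we take $U=0$. Otherwise $\bF \subset Q$ acts non-trivially, since its conjugates generate $G_n$. So it has a non-zero eigenspace $M_{\psi'}$ with $\psi' \ne 1$. This is a $G_{n-1}$-equivariant module for the twisted group algebra of $E_{n-1}$. By (W2),
\[
M_{\psi'} \cong W_{U_1,n-1} \otimes M'
\]
with $\dim U_1=1$ and $M'$ a non-zero $G_{n-1}$-module. As $\dim M' \le q^{-(n-1)} \dim M$, the inductive hypothesis applies to $M'$ with $(n-1,r-1)$. The claim follows from (W1).

The restriction of $W_{U,n}$ to $G_{n-s}$ is a sum of copies of $W_{U,n-s}$. Frobenius reciprocity therefore gives a non-zero map $W_{U,n} \otimes K[G_n/G_{n-s}] \to M$. Since $G_n/G_{n-s}$ is an orbit in $E_n^{2s}$, its permutation module is a summand of $V_n^{\otimes 2s}$.
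\end{proof}

\subsection{Trivial composition factors}

\begin{proposition} \label{prop:trivial}
Let $U$ be a non-hyperbolic quadratic space of Witt index $\nu$, and let $n>\nu$. The trivial module is a composition factor of $W_{U,n}$ if and only if
\begin{itemize}
\item[$(*)$] $\ell=2$, or $\dim U=2j$ is even and $q^i=-1$ in $K$ for some $1 \le i \le j$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $(*)$ holds. If $\ell=2$, put $U_1=U$. Otherwise write $U=U_1 \perp \bH^{j-i}$. In both cases $\chi^{\dim U_1}=1$ and $c_{U_1}=1$ in $K$: for $\ell=2$ the terms $y$ and $-y$ in the Gauss sum cancel, and otherwise we use (W3).

Let $\delta \in W_{U_1,n}$ be the delta function at $0$, and let $\lambda$ be evaluation at $0$. Both are fixed by the parabolic subgroup $P$ generated by the $\mathbf{n}(S)$ and $\mathbf{m}(g)$, and $\lambda(w_1 \cdots w_r \delta)=c_{U_1}^r=1$. Since $G_n=\bigcup_{r=0}^n P w_1 \cdots w_r P$, we have $\lambda(g \delta)=1$ for all $g \in G_n$. Thus the submodule generated by $\delta$ has a trivial quotient. Finally, $W_{U_1,n}$ embeds in $W_{U,n}$, since $V_n$ has a non-zero invariant vector.

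Now suppose $(*)$ fails but $W=W_{U,n}$ has a trivial composition factor. We derive a contradiction by induction on $\nu$.

\emph{The $Q$-invariants.} A function in $W$ is $Q$-invariant exactly when it is supported on the tuples with $b(x_1,x_i)=0$ for all $i$, and is unchanged by adding multiples of $x_1$ to $x_2, \ldots, x_n$. Let $W[v]$ be the space of invariants supported on $x_1=v$. As $G_{n-1}$-modules,
\[
W^Q=W[0] \oplus \Sigma, \qquad \Sigma=\bigoplus_{v \ne 0,\ b(v,v)=0} W[v].
\]
For $v$ in this sum, write $U=\bH \perp U'$ with $v \in \bH$. Then $W[v]=\varphi \otimes W_{U',n-1}$, where $\varphi \in W_{\bH,n-1}$ is the indicator function of $(\bF v)^{n-1}$. The formulas for the generators show that $\varphi$ is $G_{n-1}$-invariant. The space $U'$ is non-hyperbolic, has Witt index $\nu-1$, and fails $(*)$. By induction, $\Sigma$ has no trivial $G_{n-1}$-composition factor. This also holds when $\nu=0$, since then $\Sigma=0$.

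\emph{An operator on $W^Q$.} We choose $g \in G_1$ and $c \in K$ as follows. If $\dim U$ is odd, let $g=\operatorname{diag}(a,a^{-1})$ with $a$ a non-square, and $c=-1$. If $\dim U=2j$, let $g=w_1$ and $c=-q^{-j}$. In either case $c \ne 1$, because $(*)$ fails, and
\[
(gf)(0,x_2, \ldots, x_n)=c \cdot f(0,x_2,\ldots,x_n) \qquad (f \in W[0]).
\]
Let $\av$ denote averaging over $Q$, and let $\theta$ be the endomorphism $\av \circ g - c$ of $W^Q$. It commutes with $G_{n-1}$. Averaging does not change the values of a function on $x_1=0$, so $\theta(W[0]) \subset \Sigma$. Hence the image of $\theta$ lies in $\Sigma+\theta(\Sigma)$, and has no trivial $G_{n-1}$-composition factor.

By assumption, some $G_n$-submodule $M \subset W$ has a surjection $\lambda \colon M \to K$ to the trivial module. Since $\ell \ne p$, $\lambda$ is non-zero on $M^Q$. The operator $\theta$ preserves $M^Q$, and $\lambda \theta=(1-c) \lambda$ there. So $\theta(M^Q)$ has a trivial quotient, a contradiction.
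\end{proof}

\section{Interpolation via ultraproducts} \label{s:ultra}

\subsection{Set-up} \label{ss:setup}

Fix a non-principal ultrafilter on an index set, and integers $n_i$ tending to infinity along it. Choose algebraically closed fields $k_i$ of characteristic $\ne p$, each with a non-trivial character $\psi_i$ of $\bF$. Let $k$ be their ultraproduct, of characteristic $\ell$. Let $\tilde{\fC}$ be the ultraproduct of the categories of finite-dimensional $k_i[G_{n_i}]$-modules. It is a rigid abelian tensor category over $k$, containing $V=(V_{n_i})$ and $W_U=(W_{U,n_i})$. Put $t=\udim(V)=(q^{2n_i})$.

Let $\fC$ consist of the subquotients of finite sums of tensor powers of $V$. This is the category of \cite[\S 6.1]{Snowden}, except that we allow $\ell>0$. For $\ell=0$, Harman and Snowden \cite{HS} show that $\fC$ is the pre-Tannakian category $\uRep(\Sp_t(\bF))$ of the oligomorphic theory, and that $t$ can be made transcendental or conjugate to any non-zero algebraic number. This includes the singular values $t=q^{2n}$. Our proofs do not use these facts.

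For $\alpha \in \Witt(\bF)$, let $\fO_{\alpha}$ consist of the subquotients of finite sums of objects $W_U$ with $U$ of class $\alpha$. Define $\fO$ in the same way using all $U$. By (W1) and (W2),
\[
\fO_0=\fC, \qquad \fO_{\alpha} \otimes \fO_{\beta} \subset \fO_{\alpha+\beta}, \qquad \fO_{\alpha}^*=\fO_{-\alpha}.
\]

\subsection{The grading}

Let $N$ be as in \S \ref{ss:intro-osc}.

\begin{proposition} \label{prop:grading}
If $\alpha-\beta \in N$ then $\fO_{\alpha}=\fO_{\beta}$. Otherwise $\fO_{\alpha} \cap \fO_{\beta}=0$.
\end{proposition}

\begin{proof}
We have $\bone \in \fO_{\gamma}$ exactly when, for some $U$ of class $\gamma$, the module $W_{U,n_i}$ has a trivial composition factor for almost all $i$. Suppose $\gamma \ne 0$. For fixed $U$, almost all $n_i$ exceed the Witt index, and $(*)$ is a finite disjunction of equations, so it holds in almost all $k_i$ exactly when it holds in $k$. The dimension of $U$ can be arbitrarily large within its class. Proposition~\ref{prop:trivial} thus shows that $\bone \in \fO_{\gamma}$ if and only if $\gamma \in N$. This is also true for $\gamma=0$.

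If $\alpha-\beta \in N$, then $\fO_{\beta}=\bone \otimes \fO_{\beta} \subset \fO_{\alpha}$, and symmetrically. If $Z \ne 0$ lies in both categories, then $\bone \subset Z \otimes Z^* \in \fO_{\alpha-\beta}$, so $\alpha-\beta \in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
Take $Z_{\alpha} \in \fO_{\alpha}$ for each $\alpha \in \Witt(\bF)/N$. For almost all $i$, no two of the modules $Z_{\alpha,i}$ share a composition factor, since common factors would give a non-zero object in two of the categories. So there are no non-zero maps between distinct $Z_{\alpha}$, and every subquotient of $\bigoplus Z_{\alpha}$ is a direct sum of subquotients of the $Z_{\alpha}$. Hence $\fO=\bigoplus_{\alpha \in \Witt(\bF)/N} \fO_{\alpha}$.
\end{proof}

\subsection{The Brauer group}

\begin{lemma} \label{lem:lift}
Each non-zero Azumaya algebra in $\tilde{\fC}$ is isomorphic to $\uEnd(Z)$ for some $Z \in \tilde{\fC}$, which is unique up to isomorphism.
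\end{lemma}

\begin{proof}
For almost all $i$, the $i$th component is a matrix algebra with an action of $G_{n_i}$. By the Skolem--Noether theorem, it corresponds to a projective representation. For $n$ large, $G_n$ is perfect and has trivial Schur multiplier \cite{Steinberg}. Since $k_i^{\times}$ is divisible, $H^1(G_{n_i},k_i^{\times})=H^2(G_{n_i},k_i^{\times})=0$. The projective representation therefore has a unique linear lift.
\end{proof}

\begin{lemma} \label{lem:homog}
Let $Z \in \tilde{\fC}$ be non-zero. If $\uEnd(Z) \in \fO$ then $Z \in \fO$. If $\uEnd(Z) \in \fC$ then $Z \in \fO_{\alpha}$ for some $\alpha$.
\end{lemma}

\begin{proof}
In either case there is an integer $C$ with $\dim Z_i \le q^{Cn_i}$ for almost all $i$. Proposition~\ref{prop:small} then applies to almost all $Z_i$, with $r=C+1$. There are finitely many quadratic spaces of dimension less than $r$, so one space $U$ works for almost all $i$. We obtain a non-zero map $W_U \otimes V^{\otimes 2s} \to Z$. Its image $S$ lies in $\fO_{\alpha}$, where $\alpha=[U]$. Now $Z \otimes S^*$ is a quotient of $Z \otimes Z^*$, and $Z$ is a quotient of $Z \otimes S^* \otimes S$. So $Z$ is a quotient of $\uEnd(Z) \otimes S$, which gives both statements.
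\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
The algebra $\uEnd(W_U)$ lies in $\fO_0=\fC$, is multiplicative in $U$, and is split in $\fC$ for $U=\bH$. This defines a homomorphism $\rho \colon \Witt(\bF) \to \Br(\fC)$.

If $Z \in \fO_{[U]}$ is non-zero, then
\[
Z \otimes (W_U \otimes Z^*) \cong W_U \otimes (Z \otimes Z^*),
\]
and the objects in parentheses are non-zero objects of $\fC$. Hence $\uEnd(Z)$ has class $\rho([U])$. By Lemmas~\ref{lem:lift} and~\ref{lem:homog}, $\rho$ is surjective. Taking $Z=\bone$ shows that $\rho$ kills $N$.

Conversely, suppose $\rho([U])$ is trivial. Then $\uEnd(W_U \otimes P) \cong \uEnd(P')$ for some non-zero $P,P' \in \fC$. By Lemma~\ref{lem:lift}, $W_U \otimes P \cong P'$. This is a non-zero object of $\fO_{[U]} \cap \fO_0$, so $[U] \in N$.

Finally, the two lemmas show that every Azumaya algebra in $\fO$ is split in $\fO$.
\end{proof}

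\subsection{Comparison with the splitting category}

Let $A$ be the twisted group algebra of \cite[\S 6.2]{Snowden}, that is, the ultraproduct of the algebras in (W2) for the characters $\psi_i$. Then $A \cong \uEnd(W)$, where $W=W_U$ and $\dim U=1$. An S-structure is unique up to sign \cite[\S 3.4]{Snowden}, and both algebras have $\epsilon(1)=(q^{n_i}) \ne 0$. So this is an isomorphism of S-algebras.

Let $\alpha=[U]$. Its order modulo $N$ is the order $m$ of $A$ in $\Br(\fC)$. Put
\[
\fK=\bigoplus_{n \in \bZ/m} \fO_{n\alpha} \subset \fO, \qquad \fK'=\bigoplus_{n \in \bZ} \fO_{n\alpha},
\]
where the second sum is external. Thus $\fK$ is the subcategory generated by $W$, which is the category compared with Kriz's in \cite[\S 6.5]{Snowden}, and $\fK'$ is its $\bZ$-graded version.

The object $P=W^{\otimes m}$ lies in $\fC$, and $A^{\otimes m}=\uEnd(P)$. Following \cite[\S 5.6]{Snowden}, an \emph{$m$-splitting} is a splitting $(\Psi,Y,j)$ with an isomorphism $h \colon \Psi(P) \to Y^{\otimes m}$, which we require to be $\Psi(A)^{\otimes m}$-linear.

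\begin{proof}[Proof of Theorem~\ref{main2}(c)]
Let $X \in \fK'$ be $W$ placed in degree~1. Since $\udim(W) \ne 0$, each $Z \in \fK'_n$ is a summand of $(Z \otimes X^{-n}) \otimes X^n$. So $\fK'$ is the universal splitting category, by the last statement of Theorem~\ref{thm:split}.

Let $\Lambda \in \fK'$ be $\bone$ placed in degree $m$. It is invertible of sign $+1$, and $X^{\otimes m}=P \otimes \Lambda$. The forgetful functor $\fK' \to \fK$ is essentially surjective, and by part (a),
\[
\Hom_{\fK}(Z,Z')=\bigoplus_{r \in \bZ} \Hom_{\fK'}(Z, \Lambda^r \otimes Z').
\]
Hence a tensor functor out of $\fK$ amounts to a tensor functor $\Theta$ out of $\fK'$ with an isomorphism $\lambda \colon \bone \to \Theta(\Lambda)$. Explicitly, a morphism $f$ in the $r$th summand is sent to $(\lambda^r \otimes \id)^{-1} \Theta(f)$.

The functor $\Theta$ corresponds to a splitting $(\Psi,Y,j)$ with $Y^{\otimes m}=\Psi(P) \otimes \Theta(\Lambda)$. Every $\uEnd(\Psi(P))$-linear map $h \colon \Psi(P) \to \Psi(P) \otimes \Theta(\Lambda)$ equals $\id \otimes \lambda$ for a unique $\lambda$, namely the partial trace of $h$ divided by $\udim(P)$. Since $\bone$ is a summand of $P^* \otimes P$, the map $h$ is invertible exactly when $\lambda$ is. So tensor functors out of $\fK$ correspond to $m$-splittings.
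\end{proof}

\begin{remark}
We have $\fK=\fO$ unless $N=0$ and $q \equiv 1 \pmod 4$. In that case let $U'$ be the other one-dimensional quadratic space. The same proof shows that $\fO$ is the universal 2-splitting category of the S-algebra $\uEnd(W_{U'})$ in $\fK$.
\end{remark}

\end{document}
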